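\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cat}{\operatorname{cat}_0}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{Higher Whitehead products and elliptic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Anick says that a simply connected space with finite dimensional rational homotopy can be approximated, to any degree, by an elliptic space. The cases known to us are proved in a stronger form, in which the fibre of the approximation is a product of odd spheres. We show that this stronger form is false, and find the exact range in which it always holds. It holds if the even rational homotopy lies in degrees $2m$ to $6m-4$, and it can fail once degree $6m-2$ is allowed. The obstruction also yields a space of infinite rational category whose even cohomology, even homotopy and spherical homology are all finite dimensional. Anick's conjecture itself is left open.
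\end{abstract}

\maketitle

\section{Introduction}

A simply connected space is \emph{elliptic} if its rational homotopy and its rational cohomology are both finite dimensional. Elliptic spaces are very special: they satisfy Poincar\'e duality, and the degrees of their homotopy groups obey strong arithmetic constraints~\cite{FHT}. Anick conjectured that none of this can be seen in a bounded range of degrees, in the sense that every simply connected finite complex is a skeleton, of arbitrarily high dimension, of an elliptic complex. See~\cite{JM} and~\cite[Section 39]{FHT}. This is not his conjecture on loop space decompositions, which is studied in~\cite{SV}.

Throughout, spaces are simply connected, rational and of finite type, and homotopy and cohomology have coefficients in $\Q$. A \emph{Postnikov piece} is a space $X$ with $\dim\pi_*(X)<\infty$. We use the dual form of the conjecture~\cite{JM}: for every Postnikov piece $X$ and every $k$ there is a fibration $F\to E\to X$ with $E$ elliptic and $F$ $k$-connected.

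There is an evident way to look for $E$. A cohomology class of even degree can be killed by passing to a bundle with an odd sphere as fibre, and this creates no new even homotopy. Jessup and Murillo-Mas~\cite{JM} proved the conjecture for a restricted class of spaces in this way, obtaining a product of odd spheres for $F$.

\begin{definition}
A Postnikov piece $X$ is \emph{sphere approximable} if, for every $k$, there is a fibration $F\to E\to X$ in which $E$ is elliptic and $F$ is a finite product of odd spheres of dimensions greater than $k$.
\end{definition}

Is every Postnikov piece sphere approximable? A related problem is the Omnibus conjecture~\cite[Section 39]{FHT}, which asserted that a space with finite dimensional even cohomology and finite dimensional spherical homology has finite dimensional cohomology. Amann~\cite{Am} disproved it. However, the spaces obtained from a Postnikov piece by killing even classes have finite dimensional even \emph{homotopy} as well, and what one would like to know about them is that their category is finite. We know of no earlier answer in that case. In this paper both questions are answered in the negative.

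Our constructions have a parallel in the work of Grbi\'c and Theriault~\cite{GT} on polyhedral products. They describe the fibre of a map by listing higher Whitehead products, one for each missing face, together with their iterated brackets with the coordinate spheres, and they use an algebraic model to decide which of these brackets vanish. We do not need their theorems, but a similar pattern appears twice. In Section~\ref{sec:odd} we build a fibre from higher Whitehead products and their iterated brackets with an odd sphere. In Section~\ref{sec:model} we decide which products vanish in a model for a wedge of three even spheres, and find an obstruction.

The first result is positive.

\begin{theorem}\label{thm:fibration}
Let $X'\to X\to B$ be a fibration of Postnikov pieces such that $\pi_*(X)\to\pi_*(B)$ is onto and $\pi_{\ev}(B)=0$. If $X'$ is sphere approximable, then so is $X$.
\end{theorem}

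Recall that a space is \emph{coformal} if its minimal model is the cochain algebra of its homotopy Lie algebra.

\begin{corollary}\label{cor:range}
A Postnikov piece $X$ is sphere approximable, and so satisfies Anick's conjecture, in each of the following cases:
\begin{enumerate}
\item[(a)] for some $m\geq1$, $\pi_{\ev}(X)$ is concentrated in degrees $i$ with $2m\leq i\leq 6m-4$;
\item[(b)] $X$ is coformal and $[\alpha,[\beta,\gamma]]=0$ for all $\alpha,\beta,\gamma\in\pi_{\ev}(X)$.
\end{enumerate}
\end{corollary}

There is no restriction on the odd homotopy in (a). Some special cases of the corollary overlap with~\cite{JM}. Our main theorem shows that the range in (a) cannot be extended, and that the condition on triple products in (b) cannot be dropped. Write $\cat$ for rational Lusternik--Schnirelmann category.

\begin{theorem}\label{thm:main}
For each $m\geq1$ there is a coformal Postnikov piece $X_m$, with homotopy of ranks $3$, $6$ and $1$ in degrees $2m$, $4m-1$ and $6m-2$ and no other homotopy, which has the following property. If
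\[F\longrightarrow E\longrightarrow X_m\]
is a fibration in which $F$ is $2m$-connected and $\pi_i(F)=0$ whenever $6m-2$ divides $i$, then $\cat(E)=\infty$. In particular, $X_m$ is not sphere approximable.
\end{theorem}

\begin{theorem}\label{thm:omnibus}
There is a space $Y$ such that:
\begin{enumerate}
\item[(a)] $H^{\ev}(Y)=H^0(Y)\oplus H^2(Y)$, and $\dim H^2(Y)=3$;
\item[(b)] $\pi_{\ev}(Y)=\pi_2(Y)\oplus\pi_4(Y)$, and $\dim\pi_4(Y)=1$;
\item[(c)] the image of the Hurewicz homomorphism is $H_2(Y)$;
\item[(d)] there is a map $K(\Q,4)\to Y$ which is an isomorphism on $\pi_4$.
\end{enumerate}
Consequently $\cat(Y)=\infty$ and $H^{\od}(Y)$ is infinite dimensional.
\end{theorem}

So $Y$ is obtained from $S^2\vee S^2\vee S^2$ by attaching odd cells only, and yet it receives an essential map from an Eilenberg--MacLane space. Our last result shows that Anick's conjecture also cannot be proved by working with Lie algebras alone.

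\begin{theorem}\label{thm:coformal}
If $E$ is elliptic and coformal, then $[\alpha,[\beta,\gamma]]=0$ for all $\alpha,\beta,\gamma\in\pi_{\ev}(E)$. In particular, no coformal elliptic space has the $4$-type of $S^2\vee S^2$.
\end{theorem}

We do not prove or disprove Anick's conjecture, and we do not know whether it holds for $X_m$. The theorems show what a proof would have to do: it must introduce new even homotopy, in degrees prescribed by Theorem~\ref{thm:main}, and it must use spaces which are not coformal.

\section{The objects of study}\label{sec:objects}

We use Sullivan models as in~\cite{FHT}. A Postnikov piece corresponds to a minimal algebra $A=(\Lambda V,d)$ with $V=V^{\geq2}$ finite dimensional. It is sphere approximable exactly when, for every $k$, there is an extension
\begin{equation}\label{eq:extension}
A\otimes\Lambda(t_1,\ldots,t_r),\qquad dt_i\in A^+\otimes\Lambda(t_1,\ldots,t_{i-1}),
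\end{equation}
with finite dimensional cohomology, in which each $t_i$ has odd degree greater than $k$. In that case we also call $A$ sphere approximable.

Adjoining one generator of odd degree to a cochain algebra at most doubles the dimension of its cohomology, by the Gysin sequence. We use this repeatedly.

\begin{lemma}\label{lem:closed}
If $d(V^{\ev})=0$, then $(\Lambda V,d)$ is sphere approximable.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_r$ be a basis of $V^{\ev}$. Adjoin $t_i$ with $dt_i=x_i^{\,l}$, for $l$ large. The subalgebra $\Lambda(x_1,\ldots,x_r,t_1,\ldots,t_r)$ has cohomology $\Q[x_1,\ldots,x_r]/(x_1^l,\ldots,x_r^l)$. The whole algebra is obtained from it by adjoining the finitely many generators in $V^{\od}$.
\end{proof}

We now define the spaces of Theorem~\ref{thm:main}. Fix $m\geq1$. Let $P=\Q[e_1,e_2,e_3]$ with $|e_i|=2m$, and let $\m=(e_1,e_2,e_3)$. Form the Koszul complex
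\[K=P\otimes\Lambda(y_{ij}\mid 1\leq i\leq j\leq3),\qquad dy_{ij}=e_ie_j,\qquad |y_{ij}|=4m-1.\]
This is the beginning of the minimal model of $S^{2m}\vee S^{2m}\vee S^{2m}$. If $a_1,a_2,a_3$ are the inclusions of the three spheres, then the $y_{ij}$ are dual, up to scalars, to the Whitehead products $[a_i,a_j]$. The element
\begin{equation}\label{eq:u}
u=(e_1y_{22}-e_2y_{12})+(e_2y_{33}-e_3y_{23})
\end{equation}
is a cocycle of degree $6m-1$, because each expression in parentheses is one.

\begin{definition}
Let $X_m$ be the space with minimal model
\[A_m=K\otimes\Q[x],\qquad |x|=6m-2,\qquad dx=u.\]
\end{definition}

The differential is quadratic, so $X_m$ is coformal. The term $e_1y_{22}$ in $dx$ shows that $\pi_{6m-2}(X_m)$ is generated by the triple Whitehead product $[[a_2,a_2],a_1]$. Setting $e_i$ and $y_{ij}$ equal to zero gives a map $A_m\to(\Q[x],0)$. It models the inclusion
\[\iota\colon K(\Q,6m-2)\longrightarrow X_m\]
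of the top Postnikov fibre.

\section{Higher Whitehead powers and Eilenberg--MacLane spaces}\label{sec:powers}

Let $\xi\in\pi_{2n}(E)$. Following Porter~\cite{P}, an $r$-fold higher Whitehead product $[\xi,\ldots,\xi]$ is the obstruction to extending a map from the fat wedge of $r$ copies of $S^{2n}$, which restricts to $\xi$ on each copy, over the product. Rationally $K(\Q,2n)$ is the James construction on $S^{2n}$. So if $\xi$ extends to $K(\Q,2n)$, then every one of these higher Whitehead powers of $\xi$ contains zero.

This cannot happen in a space of finite category unless $\xi=0$. We use the mapping theorem of F\'elix and Halperin~\cite{FH}: if $f\colon Z\to E$ is injective on homotopy groups, then $\cat(Z)\leq\cat(E)$.

\begin{lemma}\label{lem:point}
Suppose that a map $K(\Q,2n)\to E$ is nonzero on $\pi_{2n}$. Then $\cat(E)=\infty$, and $H^*(E)$ is infinite dimensional.
\end{lemma}

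\begin{proof}
The space $K(\Q,2n)$ has infinite cup length, so the mapping theorem gives the first statement. A space with finite dimensional cohomology has finite rational category, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coformal}]
Let $L=\pi_*(\Omega E)$, so that $L_{\od}$ corresponds to $\pi_{\ev}(E)$. Put $I_1=L_{\od}$ and $I_{j+1}=[L_{\od},I_j]$. Each $I_j$ is a graded subspace lying in degrees congruent to $j$ modulo $2$. The Jacobi identity gives $[I_i,I_j]\subseteq I_{i+j}$. Since $L$ is finite dimensional and positively graded, $I_j=0$ for large $j$.

Suppose that $I_3\neq0$, and let $s\geq3$ be the largest odd integer with $I_s\neq0$. Then $I_{s+2}=0$, so $I_j=0$ for all $j\geq s+2$. In particular $I_{2s}=0$. Hence a nonzero homogeneous element $\xi\in I_s$ satisfies $[\xi,\xi]=0$, and spans an abelian subalgebra of $L$.

As $E$ is coformal, applying the cochain functor to the inclusion of this subalgebra gives a map $K(\Q,|\xi|+1)\to E$ which is injective on homotopy. The degree $|\xi|+1$ is even, so this contradicts Lemma~\ref{lem:point}. Therefore $I_3=0$.

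The last statement follows because $[a_1,[a_1,a_2]]\neq0$ in $\pi_4(S^2\vee S^2)$.
\end{proof}

\section{Iterated Whitehead products and fibrations over odd spheres}\label{sec:odd}

In this section we prove Theorem~\ref{thm:fibration} and Corollary~\ref{cor:range}. Both reduce to the case in which the base is one sphere.

\begin{proposition}\label{prop:sphere}
Let $(A,\delta)$ be a finitely generated minimal Sullivan algebra, and let $a$ be a generator of odd degree with $\delta a=0$. If $A/(a)$ is sphere approximable, then so is $A$.
\end{proposition}

\begin{proof}
Write $A=\Lambda(a)\otimes C$, where $C=\Lambda V$ and $(C,d)\cong A/(a)$. On $C$ we have
\[\delta=d+aD,\]
where $D$ is a derivation of even degree $1-|a|<0$. The equation $\delta^2=0$ gives $dD=Dd$. Minimality of $A$ gives $D(V)\subseteq C^+$, so $D$ does not decrease word length.

Fix $k$, and let $N\geq2$ bound the degrees of the generators of $C$. Choose an extension $C\otimes\Lambda(t_1,\ldots,t_r)$ as in~\eqref{eq:extension}, with finite dimensional cohomology and with $|t_i|>N(k+1)$ for all $i$. Put $c_i=dt_i$.

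\medskip\noindent\textbf{Step 1}: \emph{Extending $D$.}
We define generators $t_{i,0},\ldots,t_{i,n_i}$ by induction on $i$, extending $d$ and $D$ to commuting derivations as we go. Suppose that this has been done for all smaller indices. Identify $t_l$ with $t_{l,0}$ for $l<i$, so that $c_i$ is a $d$-cocycle in the algebra constructed so far.

Since $D$ lowers degree, there is a least $n_i\geq0$ with $D^{n_i+1}c_i=0$. For $0\leq j\leq n_i$, adjoin $t_{i,j}$ of odd degree $|t_i|-j(|a|-1)$, and set
\[dt_{i,j}=D^jc_i,\qquad Dt_{i,j}=t_{i,j+1},\]
where $t_{i,n_i+1}$ means $0$. Then $d^2t_{i,j}=D^jdc_i=0$, and $dDt_{i,j}=D^{j+1}c_i=Ddt_{i,j}$.

\medskip\noindent\textbf{Step 2}: \emph{Degrees.}
To complete the inductive step we show that $|t_{i,j}|>k$, assuming this for smaller $i$. It is clear for $j=0$. For $1\leq j\leq n_i$ the element $D^jc_i$ is nonzero. Choose a monomial $\mu$ of $c_i$ with $D^j\mu\neq0$.

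Suppose that $\mu$ involves some $t_l$. It also involves a generator of $C$, by~\eqref{eq:extension}. So every monomial of $D^j\mu$ involves some $t_{l,j'}$ and a generator of $C$, and has degree greater than $k+2$.

Otherwise $\mu\in C$, and its word length is at least $|c_i|/N>k+1$. Then so is the word length of each monomial of $D^j\mu$, which therefore has degree greater than $2k+2$.

In both cases $|t_{i,j}|=|D^jc_i|-1>k$.

\medskip\noindent\textbf{Step 3}: \emph{The total space.}
Let $G$ be the algebra obtained from $C$ by adjoining all the $t_{i,j}$. Give $\Lambda(a)\otimes G$ the differential $\delta=d+aD$, with $\delta a=0$. It squares to zero because $d$ and $D$ commute, and it extends the differential of $A$. We have
\begin{equation}\label{eq:brackets}
\delta t_{i,j}=D^jc_i+a\,t_{i,j+1}.
\end{equation}
Order the new generators by increasing $i$ and, for fixed $i$, by decreasing $j$. Then~\eqref{eq:brackets} shows that $\Lambda(a)\otimes G$ is an extension of $A$ of the form~\eqref{eq:extension}.

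The cochain algebra $(G,d)$ is obtained from $C\otimes\Lambda(t_1,\ldots,t_r)$ by adjoining finitely many odd generators, so its cohomology is finite dimensional. The exact sequence of complexes
\[0\to aG\to\Lambda(a)\otimes G\to G\to0\]
shows that the same holds for $\Lambda(a)\otimes G$.
\end{proof}

\begin{remark}
Let $\alpha$ be the homotopy class dual to $a$. The last term of~\eqref{eq:brackets} says that $t_{i,j}$ detects the Whitehead product of $\alpha$ with the class dual to $t_{i,j+1}$. So the spheres in the fibre come in strings $w$, $[w,\alpha]$, $[[w,\alpha],\alpha],\ldots$, as do the wedge summands in~\cite{GT}. In Example~\ref{ex:string} the initial class $w$ is a higher Whitehead product.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:fibration}]
Since $\pi_*(X)\to\pi_*(B)$ is onto, the minimal model $A$ of $X$ contains the minimal model $\Lambda U$ of $B$, and $A/(U)$ is the minimal model of $X'$. The space $U$ is concentrated in odd degrees.

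We use induction on $\dim U$, the case $U=0$ being trivial. A generator $a\in U$ of least degree is a cocycle. The algebra $A/(a)$ contains $\Lambda U/(a)$, with the same quotient $A/(U)$. It is sphere approximable by induction, and Proposition~\ref{prop:sphere} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
(a) Let $(\Lambda V,d)$ be the minimal model of $X$. We use induction on $\dim V$.

Suppose first that there is an odd generator of degree at most $4m-3$, and let $a$ be an odd generator of least degree. Then $da$ is a decomposable polynomial in even generators, so it is either zero or of degree at least $4m$. Hence $da=0$. The quotient by $a$ again satisfies the hypothesis, and Proposition~\ref{prop:sphere} completes the step.

Suppose next that all odd generators have degree at least $4m-1$. Then every decomposable element of odd degree has degree at least $6m-1$. For an even generator $x$ we have $|dx|\leq6m-3$, so $dx=0$. Now use Lemma~\ref{lem:closed}.

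(b) Let $L=\pi_*(\Omega X)$ and $I=L_{\od}\oplus[L_{\od},L_{\od}]$. Then $I$ is an ideal, and $L/I$ is concentrated in even degrees. The extension $I\to L\to L/I$ gives a fibration $X'\to X\to B$ as in Theorem~\ref{thm:fibration}, where $X'$ is modelled by the cochain algebra of $I$. By hypothesis $[I_{\ev},I_{\od}]=0$, so the even generators of this cochain algebra are cocycles. Apply Lemma~\ref{lem:closed} and Theorem~\ref{thm:fibration}.
\end{proof}

\section{A model with almost no even cohomology}\label{sec:model}

We return to $A_m=K\otimes\Q[x]$. The aim is to factor $A_m\to\Q[x]$ through a cochain algebra whose even cohomology vanishes above degree $2m$.

Let $K_j\subseteq K$ be the part of word length $j$ in the generators $y_{ij}$, so that $K_0=P$ and $d(K_j)\subseteq K_{j-1}$. Let $Z\subseteq K_1$ be the $P$-module of cocycles. Write $Z_l$ for the part of $Z$ whose coefficients in $P$ are homogeneous polynomials of degree $l$. Then $Z=\bigoplus_{l\geq1}Z_l$ and $u\in Z_1$. The boundaries $d(K_2)$ lie in $\bigoplus_{l\geq2}Z_l$.

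\begin{lemma}\label{lem:faithful}
The elements $e_1u$, $e_2u$, $e_3u$ are linearly independent in $Z_2$ modulo $d(K_2)$.
\end{lemma}

\begin{proof}
The space $Z_2\cap d(K_2)$ is spanned by the elements
\[d(y_{ij}y_{kl})=e_ie_j\,y_{kl}-e_ke_l\,y_{ij}.\]
Introduce commuting variables $Y_{ij}=Y_{ji}$, and define a linear map $\sigma$ by $\sigma(e_ie_j\,y_{kl})=Y_{ij}Y_{kl}$. It kills all of these elements. From~\eqref{eq:u},
\begin{align*}
\sigma(e_1u)&=Y_{11}Y_{22}-Y_{12}^2+Y_{12}Y_{33}-Y_{13}Y_{23},\\
\sigma(e_2u)&=Y_{22}Y_{33}-Y_{23}^2,\\
\sigma(e_3u)&=Y_{13}Y_{22}-Y_{12}Y_{23}.
\end{align*}
Each of the monomials $Y_{11}Y_{22}$, $Y_{22}Y_{33}$ and $Y_{13}Y_{22}$ occurs in exactly one line, so the three polynomials are independent.
\end{proof}

By Lemma~\ref{lem:faithful} we may choose a subspace $M_2\subseteq Z_2$ which contains $Z_2\cap d(K_2)$ and is complementary to the span of $e_1u,e_2u,e_3u$. Put
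\[M=M_2\oplus\bigoplus_{l\geq3}Z_l.\]
This is a $P$-submodule of $Z$ containing $d(K_2)$, and
\begin{equation}\label{eq:ann}
\text{if } f\in P \text{ and } fu\in M, \text{ then } f\in\m^2.
\end{equation}
Indeed, the constant term of $f$ vanishes because $M$ has no component in $Z_1$, and the linear term vanishes by the choice of $M_2$.

Let
\[J=\Bigl(M\oplus\bigoplus_{j\geq2}K_j\Bigr)\otimes\Q[x].\]
This is an ideal of $A_m$. It is closed under the differential, since $d(M)=0$, $d(K_2)\subseteq M$, and $u\cdot K_j\subseteq K_{j+1}$. Define
\[R=A_m/J=P[x]\oplus(K_1/M)[x].\]
The first summand is the even part of $R$, and the second is the odd part. For $f\in P$ and $g\in K_1/M$ we have
\begin{equation}\label{eq:diff}
d(fx^r)=r\,fu\,x^{r-1},\qquad d(gx^r)=(dg)\,x^r,
\end{equation}
where the second formula uses $gu\in K_2$.

\begin{proposition}\label{prop:R}
The cochain algebra $R$ has the following properties:
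\begin{enumerate}
\item[(a)] $H^i(R)=0$ if $i$ is even and $i>2m$;
\item[(b)] $H^i(R)=0$ if $i$ is odd and $i\not\equiv1\pmod{6m-2}$;
\item[(c)] the map $A_m\to\Q[x]$ factors through $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $z=\sum_r f_rx^r$ be a cocycle of even degree greater than $2m$. By~\eqref{eq:diff}, $f_ru\in M$ for each $r\geq1$, so $f_r\in\m^2$ by~\eqref{eq:ann}. Also $f_0\in\m^2$ for degree reasons. Since $d(K_1)=\m^2$, we can write $f_r=dg_r$ with $g_r\in K_1$. Then $z=d(\sum_rg_rx^r)$ by~\eqref{eq:diff}.

(b) By~\eqref{eq:diff} the odd cocycles are $(Z/M)[x]$, and $Z/M$ is spanned by $Z_1$ and the elements $e_iu$. We have
\[e_iu\,x^r=\frac{1}{r+1}\,d(e_ix^{r+1}).\]
So the odd cohomology is spanned by the classes in $Z_1x^r$. These have degree $(6m-1)+r(6m-2)$, which is congruent to $1$ modulo $6m-2$.

(c) The ideal $J$ lies in the ideal generated by the $e_i$ and the $y_{ij}$.
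\end{proof}

\section{Properties of $X_m$ and $Y$}\label{sec:properties}

We now prove Theorem~\ref{thm:main}, in a more precise form.

\begin{theorem}\label{thm:lift}
Let $F\to E\to X_m$ be a fibration in which $F$ is $2m$-connected and $\pi_i(F)=0$ whenever $6m-2$ divides $i$. Then the map $\iota\colon K(\Q,6m-2)\to X_m$ lifts to $E$. Consequently $\cat(E)=\infty$.
\end{theorem}

\begin{proof}
The fibration has a relative Sullivan model $A_m\otimes\Lambda W$ with $W$ dual to $\pi_*(F)$. Choose a well ordered basis of $W$ such that the differential of each basis element involves only $A_m$ and earlier basis elements.

We extend the quotient map $\varphi\colon A_m\to R$ over this basis. Suppose that it has been defined on all basis elements preceding $w$. Then $\varphi(dw)$ is a cocycle of degree $|w|+1$.

If $|w|$ is odd, then $|w|+1$ is even and greater than $2m$, so this cocycle is a coboundary by Proposition~\ref{prop:R}(a). If $|w|$ is even, then $6m-2$ does not divide $|w|$, so it is a coboundary by Proposition~\ref{prop:R}(b). In either case choose $\varphi(w)$ with $d\varphi(w)=\varphi(dw)$.

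By Proposition~\ref{prop:R}(c), the composite $A_m\otimes\Lambda W\to R\to\Q[x]$ extends the model of $\iota$, so it models a lift of $\iota$. As $\iota$ is injective on homotopy, so is the lift. Now apply Lemma~\ref{lem:point}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The homotopy groups and the coformality of $X_m$ were described in Section~\ref{sec:objects}, and the assertion about category is Theorem~\ref{thm:lift}. A product of odd spheres of dimensions greater than $2m$ satisfies the hypotheses on $F$, since $6m-2$ is even. So $X_m$ is not sphere approximable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omnibus}]
Take $m=1$, so that $|e_i|=2$, $|y_{ij}|=3$ and $|x|=4$. Since $dx\neq0$ and each $e_ie_j$ is a coboundary, $H^4(A_1)=0$.

Put $B_2=A_1$. For $i\geq3$, form $B_i$ from $B_{i-1}$ by adjoining generators of degree $2i-1$ whose differentials represent a basis of $H^{2i}(B_{i-1})$. There are no elements of degree $1$, so this creates no new elements of degree $2i$ and none of degree less than $2i-1$. It follows that $H^{2j}(B_i)=0$ for $2\leq j\leq i$.

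The union $B$ of the $B_i$ has finite type. It is minimal, since there are no even generators of degree greater than $4$. Let $Y$ be the corresponding space. Statements (a) and (b) hold by construction.

For (c), we show that no cocycle of degree greater than $2$ has a nonzero linear part. In degree $3$ this holds because the elements $dy_{ij}$ are independent, and in degree $4$ because $dx\neq0$ while all decomposables are cocycles. Consider a nonzero linear combination $t$ of generators of degree $2i-1\geq5$. The decomposables of that degree lie in $B_{i-1}$, and $dt$ is not a coboundary in $B_{i-1}$. So $t$ is not the linear part of a cocycle.

Finally, the fibre of $Y\to X_1$ is $4$-connected and has only odd homotopy. Theorem~\ref{thm:lift} gives (d). The last assertion follows from Lemma~\ref{lem:point} and (a).
\end{proof}

By Section~\ref{sec:powers}, every higher Whitehead power of the nonzero class $[[a_2,a_2],a_1]\in\pi_4(Y)$ contains zero.

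\section{Examples}\label{sec:examples}

The first two examples carry out the construction of Section~\ref{sec:odd}.

\begin{example}\label{ex:string}
Let $X$ be the fourth Postnikov section of $\mathbb{C}P^\infty\vee S^3$. Its model is $\Lambda(e,a,x)$, with $|e|=2$, $|a|=3$, $|x|=4$ and $dx=ae$. The derivation $D$ is given by $Dx=e$ and $De=0$. Killing $x^r$ in the fibre leads to generators $t_0,\ldots,t_r$ with $|t_j|=4r-2j-1$ and
\[dt_j=\frac{r!}{(r-j)!}\,e^jx^{r-j}+a\,t_{j+1},\qquad t_{r+1}=0.\]
Modulo $a$, the generators $t_0$ and $t_r$ kill $x^r$ and $e^r$, so the resulting space is elliptic. The generator $t_r$ detects the $r$-fold higher Whitehead power $w$ of the two-dimensional class. The others detect the iterated brackets $[[w,\alpha],\ldots,\alpha]$ with the inclusion $\alpha$ of $S^3$.
\end{example}

\begin{example}
Let $T$ be the fat wedge of three copies of $S^3$, that is, the polyhedral product over the boundary of a triangle. Its first even homotopy class is the higher Whitehead product in $\pi_8(T)$ belonging to the missing face. By Corollary~\ref{cor:range}(a) with $m=4$, the Postnikov sections of $T$ through degree $21$ are sphere approximable.

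The eighth section has model $\Lambda(a_1,a_2,a_3,x)$ with $dx=a_1a_2a_3$. For it, two new generators suffice:
\[dt_1=r\,a_2a_3\,x^{r-1},\qquad dt_0=x^r+a_1t_1.\]
\end{example}

The last example explains why $u$ was chosen to be a sum.

\begin{example}
Replace $u$ by its first summand $v=e_1y_{22}-e_2y_{12}$. Then $e_2v=d(y_{12}y_{22})$, so Lemma~\ref{lem:faithful} fails. Correspondingly, if $dx=v$, then
\[e_2x^r-r\,y_{12}y_{22}\,x^{r-1}\]
is an even cocycle for every $r$. The second summand of $u$ is likewise annihilated in cohomology by $e_3$. No nonzero linear form annihilates the sum. This is what removes the even cohomology of $R$ in high degrees, and it leaves nothing for an odd sphere to kill.
\end{example}

\begin{thebibliography}{FHT}

\bibitem[Am]{Am} M. Amann, \emph{The Omnibus Conjecture---disproved}, preprint, 2020.

\bibitem[FH]{FH} Y. F\'elix and S. Halperin, \emph{Rational L.-S. category and its applications}, Trans. Amer. Math. Soc. \textbf{273} (1982), 1--37.

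\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics \textbf{205}, Springer, 2001.

\bibitem[GT]{GT} J. Grbi\'c and S. Theriault, \emph{Higher Whitehead products in toric topology}, arXiv preprint, 2010.

\bibitem[JM]{JM} B. Jessup and A. Murillo-Mas, \emph{Approximating rational spaces with elliptic complexes and a conjecture of Anick}, Pacific J. Math. \textbf{181} (1997), 269--280.

\bibitem[P]{P} G. J. Porter, \emph{Higher order Whitehead products}, Topology \textbf{3} (1965), 123--135.

\bibitem[SV]{SV} L. Stanton and F. Vylegzhanin, \emph{Anick's conjecture for polyhedral products}, arXiv:2506.15573.

\end{thebibliography}

\end{document}
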